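\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[height=23cm, width=16cm, hmarginratio={1:1}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bp}{{\bf p}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Dessins d'Enfants and the Toda Lattice Hierarchy]
{Grothendieck's Dessins d'Enfants and the Toda Lattice Hierarchy: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short algebraic proof of the theorem of Yang and Zhou that the corrected dessin
partition function is a tau-function of the Toda lattice hierarchy. By gluing dessins one edge
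at a time, we express their partition function through the principal minors of the exponential
of the initial Lax operator. Gaussian elimination then yields the hierarchy. The identification
with the Laguerre unitary ensemble (LUE) follows as a corollary.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec1}

Yang and Zhou \cite{YZ} related the enumeration of Grothendieck's dessins d'enfants to the
Toda lattice hierarchy, and thereby to the $\mathbb{P}^1$-topological sigma model. In this paper
we derive their main theorem directly from the definition of a dessin.

We begin with the notation. A {\it dessin} is a connected graph with black and white vertices,
each edge joining the two colors, embedded in a closed oriented surface so that the faces are
disks. For a sequence $\mu=(\mu_1,\dots,\mu_m)$ of positive integers with sum $d=|\mu|$,
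consider the dessins with $k$ black vertices, $l$ white vertices and $m$ labeled faces having
$2\mu_1,\dots,2\mu_m$ sides. Their genus $g$ is given by $2g-2=d-k-l-m$.
Let $N_{k,l}(\mu)$ be their number, each counted with the weight $1/|{\rm Aut}_b|$, where
${\rm Aut}_b$ is the group of automorphisms preserving every face.
The {\it dessin free energy} and the {\it dessin partition function} are the following power
series in $\bp=(p_1,p_2,\dots)$:
\beq\label{defF}
\F_{\rm dessins}(u,v,\bp;\e)=\sum_{m,k,l\ge1}\sum_{\mu_1,\dots,\mu_m\ge1}
N_{k,l}(\mu)\,u^kv^l\e^{2g-2}\,\frac{p_{\mu_1}\cdots p_{\mu_m}}{m!},
\qquad Z_{\rm dessins}=e^{\F_{\rm dessins}}.
\eeq
The {\it corrected dessin partition function} of \cite{YZ} is
\begin{align}
&Z(x,\bp;a;\e)=C(x)\,Z_{\rm dessins}(x,x+a,\bp;\e),\\
&C(x)=\e^{-\frac1{12}+\frac{(x+a)^2}{\e^2}}(2\pi)^{-\frac{x+a}{\e}}\,
\frac{G(1+\frac x\e)\,G(1+\frac{x+a}\e)}{G(1+\frac a\e)},
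\end{align}
where $G$ is the Barnes function and $\log C$ is read as its asymptotic series for $\e\to0$.
From $G(z+1)=\Gamma(z)G(z)$ we get $G(z+2)G(z)=z\,G(z+1)^2$, and hence
\beq\label{corr}
\frac{C(x+\e)\,C(x-\e)}{C(x)^2}=x(x+a).
\eeq
By uniqueness of asymptotic expansions, the formal series satisfies \eqref{corr} as well.
No other property of $C$ will be needed.

Write $\Lambda$ for the shift $x\mapsto x+\e$. The {\it Toda lattice hierarchy} consists of the
equations
\beq\label{toda}
\e\frac{\p L}{\p t_i}=\bigl[(L^{i+1})_+,L\bigr],\quad i\ge0,
\qquad L=\Lambda+V+W\Lambda^{-1},
\eeq
where $(\cdot)_+$ keeps the nonnegative powers of $\Lambda$. Its tau-functions are understood
in the sense of \cite{DY,YZ}, which is recalled in \S\,\ref{sec22}.

\begin{theorem}[\cite{YZ}]\label{main}
Put $t_i=p_{i+1}/(i+1)$ for $i\ge0$. The functions
\beq\label{VW}
V=\e(\Lambda-1)\frac{\p\log Z}{\p p_1},\qquad
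W=\frac{Z(x+\e,\bp;a;\e)\,Z(x-\e,\bp;a;\e)}{Z(x,\bp;a;\e)^2}
\eeq
form the unique power series solution of \eqref{toda} with the initial data
\beq\label{ini}
V|_{\bp={\bf 0}}=2x+a+\e,\qquad W|_{\bp={\bf 0}}=x(x+a),
\eeq
and $Z$ is a tau-function of this solution.
\end{theorem}

Yang and Zhou give one proof of this theorem and indicate another. The first starts from the
KP integrability of $Z_{\rm dessins}$, its affine coordinates in the Sato Grassmannian and the
resulting $m$-point formula \cite{Zhou}. It matches this formula with the $m$-point formula
of \cite{Y}, evaluated on a pair of hypergeometric wave functions, and treats the one-point
functions separately. The second identifies $Z_{\rm dessins}$ with the LUE integral by comparing
the Virasoro constraints of the two models. It then relies on the passage from matrix
integrals, through orthogonal polynomials, to Toda tau-functions (cf.~\cite[Appendix~A]{DY};
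see also \cite{YZZ}). In this second approach the Virasoro constraints can be traded for
Wick's formula and the Wishart distribution (cf.~\cite{AC,HSS}), or for a Schur function
expansion (cf.~\cite{OS}).

Our proof goes from dessins to the Lax operator with no model in between. Let $J$ be the initial
Lax operator restricted to $x=0,\e,2\e,\dots$, that is, the tridiagonal matrix with
\beq\label{defJ}
J_{i,i+1}=1,\qquad J_{i,i}=2i\e+a+\e,\qquad J_{i,i-1}=i\e(i\e+a),
\eeq
whose rows and columns are numbered from $0$. Denote by $\det_n$ the upper left $n\times n$
minor, and put
\[
\xi(y)=\frac1\e\sum_{k\ge1}\frac{p_k}{k}\,y^k=\frac1\e\sum_{i\ge0}t_i\,y^{i+1}.
\]

\begin{theorem}\label{minor}
For every integer $n\ge0$,
\beq\label{eqminor}
Z_{\rm dessins}(n\e,n\e+a,\bp;\e)={\det}_n\,e^{\xi(J)}.
\eeq
\end{theorem}

Theorem~\ref{minor} comes from the Leibniz rule for one second order differential operator, and
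Theorem~\ref{main} then comes from the triangular factorization of $e^{\xi(J)}$. We use no
KP theory, Virasoro constraints, characters, wave functions, integrals or orthogonal
polynomials. The only results quoted are the two identities \eqref{DYfacts}. They belong to the
construction of Toda tau-functions and hold for every solution.

The relation with the LUE, also due to Yang and Zhou, is a consequence of \eqref{eqminor}.
For $\e>0$ and ${\rm Re}\,\alpha>-1$, the {\it normalized LUE partition function} is the power
series in $\bp$
\[
Z_n^{\rm LUE1}(\bp;\alpha;\e)=
\frac{\int(\det M)^\alpha e^{-\tr M/\e}\,e^{\tr\xi(M)}\,dM}{\int(\det M)^\alpha e^{-\tr M/\e}\,dM},
\]
both integrals being over the positive hermitian $n\times n$ matrices.

\begin{cor}[\cite{YZ}]\label{lue}
For $n\ge1$ we have $Z_{\rm dessins}(n\e,(n+\alpha)\e,\bp;\e)=Z_n^{\rm LUE1}(\bp;\alpha;\e)$.
\end{cor}

The individual tools below are known. Building a map edge by edge goes back to Tutte. For
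dessins it was carried out by Kazarian and Zograf \cite{KZ}, and our operator $K$ is the transpose
of their evolution operator. The same $K$ and its exponential occur in the theory of multivariable
Laguerre polynomials \cite{BF,La}. Solving the Toda lattice by factorization is the method of
Kostant \cite{Ko} and Symes \cite{Sy}; see \cite{AvM} for semi-infinite matrices. Interpolation
in $n$ is customary for matrix models, and formula \eqref{eqminor} itself is equivalent to
Corollary~\ref{lue}. Our contribution is the direct proof of \eqref{eqminor} and the short
route from it to Theorem~\ref{main}.

In \S\,\ref{sec2} we collect what is needed about dessins and tau-functions.
Theorem~\ref{minor} is proved in \S\,\ref{sec3}, and Theorem~\ref{main} and Corollary~\ref{lue}
in \S\,\ref{sec4}. We close with two remarks in \S\,\ref{sec5}.

\section{Review on dessins and on Toda tau-functions}\label{sec2}

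\subsection{Review on dessins as gluings of polygons}\label{sec21}
Take $m$ oriented polygons with $2\mu_1,\dots,2\mu_m$ corners, colored alternately black and
white. A side is {\it positive} if it runs from black to white, and {\it negative} otherwise.
A {\it gluing} is one of the $d!$ ways to pair the positive sides with the negative ones.
Identifying paired sides so that the colors match, we obtain a disjoint union of dessins. Put
\[
P_\mu(n,w)=\sum_{\text{gluings}}n^{\#\text{black vertices}}\;w^{\#\text{white vertices}}.
\]
The color-preserving rotations of the polygons form a group of order $\mu_1\cdots\mu_m$.
Its orbits on the connected gluings are the dessins with labeled faces, and the stabilizers are
the groups ${\rm Aut}_b$. Thus there are $\mu_1\cdots\mu_m\,N_{k,l}(\mu)$ connected gluings with
$k$ black and $l$ white vertices. Since $u^kv^l\e^{2g-2}=(u/\e)^k(v/\e)^l\e^{d-m}$, the
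exponential formula gives
\beq\label{Zglue}
Z_{\rm dessins}(u,v,\bp;\e)=\sum_{m\ge0}\frac1{m!}\sum_{\mu_1,\dots,\mu_m\ge1}
\e^{|\mu|}P_\mu\Bigl(\frac u\e,\frac v\e\Bigr)\prod_{i=1}^m\frac{p_{\mu_i}}{\e\mu_i}.
\eeq

\subsection{Review on tau-functions for the Toda lattice hierarchy}\label{sec22}
Let $\mathcal A$ be the ring of polynomials over $\mathbb Z$ in $\Lambda^k(V)$, $\Lambda^k(W)$,
$k\in\mathbb Z$. The {\it basic matrix resolvent} \cite[\S1.2]{DY} is the unique
$2\times2$ matrix $R(\lambda)={\rm diag}(1,0)+O(\lambda^{-1})$ over $\mathcal A[[\lambda^{-1}]]$
such that
\beq\label{defR}
\Lambda(R)\,U=U R,\qquad \tr R=1,\qquad \det R=0,\qquad\text{where }
U=\begin{pmatrix}V-\lambda&W\\-1&0\end{pmatrix}.
\eeq
It determines elements $S_i,\Omega_{i,j}\in\mathcal A$ by
\[
\Lambda\bigl(R_{21}(\lambda)\bigr)=\frac1\lambda+\sum_{i\ge0}\frac{S_i}{\lambda^{i+2}},\qquad
\frac{\tr R(\lambda)R(z)-1}{(\lambda-z)^2}=\sum_{i,j\ge0}\frac{\Omega_{i,j}}{\lambda^{i+2}z^{j+2}}.
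\]
A {\it tau-function} of a solution $(V,W)$ of \eqref{toda} is a function $\tau$ satisfying,
for all $i,j\geq0$,
\beq\label{deftau}
\e^2\frac{\p^2\log\tau}{\p t_i\p t_j}=\Omega_{i,j},\qquad
\e(\Lambda-1)\frac{\p\log\tau}{\p t_i}=S_i,\qquad
\frac{\tau(x+\e)\,\tau(x-\e)}{\tau(x)^2}=W.
\eeq
Let $\res$ denote the coefficient of $\Lambda^0$ in a difference operator. In showing that the
equations \eqref{deftau} are compatible, Dubrovin and Yang \cite[\S2.2]{DY} prove that every
solution of \eqref{toda} satisfies
\beq\label{DYfacts}
S_i=\res L^{i+1},\qquad (\Lambda-1)\,\Omega_{i,j}=\e\frac{\p S_i}{\p t_j}.
\eeq
(They take $\e=1$; the general case is a rescaling of $x$ and the $t_i$.)
We add one observation.

\begin{lemma}\label{div}
Each $\Omega_{i,j}$ is divisible by $W$ in $\mathcal A$.
\end{lemma}
\begin{proof}
Compute modulo $W$. The $(1,2)$-entry of $\Lambda(R)U=UR$ reads $(V-\lambda)R_{12}\equiv0$, so
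$R_{12}\equiv0$. As $R_{11}$ is invertible, $\det R=0$ gives $R_{22}\equiv0$, and so
$R_{11}\equiv1$. Therefore $\tr R(\lambda)R(z)\equiv1$.
\end{proof}

\section{Proof of Theorem~\ref{minor}}\label{sec3}

Put $\alpha=a/\e$ and consider the operator
\[
D=\e\bigl(y\,\p_y^2+(\alpha+1)\,\p_y\bigr),\qquad D(y^i)=i(i\e+a)\,y^{i-1}.
\]
Fix $n\ge1$ and variables $y_0,\dots,y_{n-1}$. Let $\cD$ be the sum of $n$ copies of $D$, one
acting on each variable, and write
\[
\Delta=\det\bigl(y_j^{\,i}\bigr)_{0\le i,j<n}=\prod_{i<j}(y_j-y_i),\qquad
q_k=\sum_j y_j^k,\qquad q_\mu=q_{\mu_1}\cdots q_{\mu_m}.
\]
In particular $q_0=n$.

\begin{lemma}\label{glue}
If $|\mu|=d$, then $\cD^d(\Delta\,q_\mu)=d!\,\e^dP_\mu(n,n+\alpha)\,\Delta$.
\end{lemma}
\begin{proof}
The polynomial $\cD(\Delta)$ is antisymmetric and has smaller degree than $\Delta$, so it
vanishes. Hence $\cD(\Delta\,h)=\e\,\Delta\,K(h)$ for every symmetric polynomial $h$, where
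\[
K=\sum_j\bigl(y_j\p_j^2+(\alpha+1)\p_j\bigr)+2\sum_{i\ne j}\frac{y_j}{y_j-y_i}\,\p_j,
\qquad \p_j=\frac{\p}{\p y_j}.
\]
On a single power sum we find
\beq\label{cut}
K(q_k)=k(k+\alpha)\,q_{k-1}+k\sum_{i\ne j}\frac{y_j^k-y_i^k}{y_j-y_i}
=k\sum_{\substack{r,s\ge0\\ r+s=k-1}}q_r\,(q_s+\alpha\,\delta_{s,0}).
\eeq
By the Leibniz rule, $K$ acts on a product of power sums in two ways. It replaces one factor
$q_k$ by \eqref{cut}, or it replaces an unordered pair of factors $q_r,q_s$ by
\beq\label{join}
2\sum_j y_j\,(\p_jq_r)(\p_jq_s)=2rs\,q_{r+s-1}.
\eeq

Now glue the polygons of \S\,\ref{sec21} one pair of sides at a time. At each stage the free
sides form boundary cycles along which the colors alternate. Assign to the stage a weight with
a factor $q_k$ for each boundary cycle of length $2k$, a factor $n$ for each interior black
vertex, and a factor $n+\alpha$ for each interior white vertex. The initial weight is $q_\mu$.
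The next pair is of one of two kinds.

(i) Its sides lie on different cycles, of lengths $2r$ and $2s$. There are $2rs$ such pairs.
Each merges the two cycles into one of length $2(r+s-1)$ and creates no interior vertex.
This is \eqref{join}.

(ii) Its sides lie on one cycle, of length $2k$. The positive side can be chosen in $k$ ways.
The negative side then divides the remaining sides into an arc of length $2r$ with black ends
and an arc of length $2s$ with white ends, and each $(r,s)$ with $r+s=k-1$ occurs once.
A nonempty arc closes up to a boundary cycle. An empty arc becomes an interior vertex, of weight
$n=q_0$ if it is black and $n+\alpha=q_0+\alpha$ if it is white. This is \eqref{cut}.

So $K$ sends the weight of a stage to the sum of the weights of all possible next stages.
After $d$ steps each gluing has been reached once for each ordering of its $d$ pairs. Therefore
$K^d(q_\mu)=d!\,P_\mu(n,n+\alpha)$, as required.
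\end{proof}

\begin{proof}[Proof of Theorem~\ref{minor}]
For $n=0$ both sides equal $1$, so let $n\ge1$. Consider the semi-infinite matrices
\[
\Lambda=(\delta_{i+1,j}),\qquad Q=\bigl(i(i\e+a)\,\delta_{i-1,j}\bigr),\qquad
H={\rm diag}(2i\e+a+\e).
\]
All matrices below are power series in $\bp$ whose coefficients have finitely many nonzero
entries in each row, so their products are defined and associative.
Since $[\Lambda,Q]=H$ and $[H,Q]=2\e Q$, we have
\beq\label{conj}
e^{-Q}\Lambda\,e^{Q}=\Lambda+H+\e Q=J.
\eeq
The matrix $e^{-Q}$ is lower triangular with unit diagonal, and therefore
$\det_n e^{\xi(J)}=\det_n\bigl(e^{\xi(\Lambda)}e^Q\bigr)$.

Row $i$ of $e^{\xi(\Lambda)}$ lists the coefficients of $y^ie^{\xi(y)}$, and row $k$ of $Q$ lists
those of $D(y^k)$. So the $(i,j)$-entry of $e^{\xi(\Lambda)}e^Q$ is the coefficient of $y^j$ in
$e^D\bigl(y^ie^{\xi(y)}\bigr)$. Use the variable $y_j$ in column $j$. By linearity in the
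columns, $\det_n e^{\xi(J)}$ is the coefficient of $y_0^0y_1^1\cdots y_{n-1}^{n-1}$ in
\[
e^{\cD}\det\bigl(y_j^{\,i}\,e^{\xi(y_j)}\bigr)
=e^{\cD}\Bigl(\Delta\exp\sum_{k\ge1}\frac{p_kq_k}{\e k}\Bigr)
=\sum_{m\ge0}\frac1{m!}\sum_{\mu_1,\dots,\mu_m\ge1}e^{\cD}(\Delta\,q_\mu)
\prod_{i=1}^m\frac{p_{\mu_i}}{\e\mu_i}.
\]
This monomial occurs in $\Delta$ with coefficient $1$. As $\cD$ lowers degrees by one, only the
term $\cD^{|\mu|}/|\mu|!$ contributes to its coefficient in $e^{\cD}(\Delta q_\mu)$. By
Lemma~\ref{glue} that coefficient is $\e^{|\mu|}P_\mu(n,n+\alpha)$. Comparison with
\eqref{Zglue} finishes the proof.
\end{proof}

\section{Proofs of Theorem~\ref{main} and Corollary~\ref{lue}}\label{sec4}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $f=\F_{\rm dessins}(x,x+a,\bp;\e)$. By \eqref{defF}, the coefficients of $f$ as a series in
$\bp$ are polynomials in $x$ vanishing at $x=0$. The series $f$ has the same $t$-derivatives as
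$\log Z$, and by \eqref{corr}
\beq\label{VWf}
V=\e(\Lambda-1)\frac{\p f}{\p t_0},\qquad W=x(x+a)\exp\bigl((\Lambda-2+\Lambda^{-1})f\bigr).
\eeq
So the coefficients of $V$ and $W$ are also polynomials in $x$, and $W|_{x=0}=0$. The series $f$
has no constant term, and its coefficient of $p_1$ is $x(x+a)/\e^2$, from the dessin with one
edge. This gives \eqref{ini}. A power series solution with these data is unique, because
\eqref{toda} determines its Taylor coefficients recursively. The third equation of
\eqref{deftau} holds for $Z$ by the definition of $W$. It remains to prove \eqref{toda} and the
first two equations of \eqref{deftau}.

\smallskip
{\it Step 1: factorization.}
The matrix $e^{\xi(J)}$ is a power series in $\bp$ with constant term $I$, and its coefficients
are band matrices. So we can solve
\beq\label{gauss}
A\,e^{\xi(J)}=B
\eeq
order by order for series $A,B$ of the same kind, with $A-I$ strictly lower triangular and $B$
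upper triangular. Indeed, at each order \eqref{gauss} prescribes the coefficient of $B-A$, and we
split it into its triangular parts. Then $\det_ne^{\xi(J)}=B_{0,0}\cdots B_{n-1,n-1}$, and
Theorem~\ref{minor} gives
\beq\label{Bnn}
\log B_{n,n}=(\Lambda-1)f\,\big|_{x=n\e},\qquad n\ge0.
\eeq
Because $J$ commutes with $e^{\xi(J)}$, we may define
\[
\cL=AJA^{-1}=BJB^{-1}.
\]
The first expression shows that $\cL_{n,n+1}=1$ and that the entries above these vanish.
The second shows that $\cL_{n,n-1}=J_{n,n-1}B_{n,n}/B_{n-1,n-1}$ and that the entries below these
vanish. By \eqref{VWf} and \eqref{Bnn}, $\cL_{n,n-1}=W|_{x=n\e}$.

Differentiating \eqref{gauss} and multiplying on the right by $B^{-1}$, we get
\[
\e\frac{\p A}{\p t_i}A^{-1}+\cL^{i+1}=\e\frac{\p B}{\p t_i}B^{-1}.
\]
The first term is strictly lower triangular. Hence the right-hand side equals the upper
triangular part $(\cL^{i+1})_+$, diagonal included. It follows that
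\beq\label{laxmat}
\e\frac{\p\cL}{\p t_i}=\bigl[(\cL^{i+1})_+,\cL\bigr],\qquad
\e\frac{\p\log B_{n,n}}{\p t_i}=(\cL^{i+1})_{n,n}.
\eeq
For $i=0$ the second equation says that $\cL_{n,n}=V|_{x=n\e}$. Thus $\cL$ is the matrix of
$L=\Lambda+V+W\Lambda^{-1}$ on the points $x=0,\e,2\e,\dots$.

\smallskip
{\it Step 2: from $n\e$ to $x$.}
Fix $i$. For large $n$, the $n$th rows of the matrices in \eqref{laxmat} are not affected by the
boundary, so they list the coefficients of the corresponding difference operators at $x=n\e$.
By \eqref{Bnn} and \eqref{laxmat}, the equations
\beq\label{laxop}
\e\frac{\p L}{\p t_i}=\bigl[(L^{i+1})_+,L\bigr],\qquad
\e(\Lambda-1)\frac{\p f}{\p t_i}=\res L^{i+1}
\eeq
therefore hold at $x=n\e$ for all large $n$. Their coefficients are polynomials in $x$, so they
hold identically. The first is \eqref{toda}. By \eqref{DYfacts}, the second is the second
equation of \eqref{deftau}.

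\smallskip
{\it Step 3: the second derivatives.}
Put $E=\Omega_{i,j}-\e^2\,\p^2f/\p t_i\p t_j$. From \eqref{DYfacts} and \eqref{laxop} we get
$(\Lambda-1)E=0$. The coefficients of $E$ are thus periodic polynomials in $x$, so $E$ does not
depend on $x$. At $x=0$ we have $f=0$ and $W=0$, whence $\Omega_{i,j}=0$ by Lemma~\ref{div}.
So $E=0$, which is the first equation of \eqref{deftau}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{lue}]
Let $a=\alpha\e$. The monic Laguerre polynomials $\pi_i(y)$ are orthogonal for
$d\nu=y^\alpha e^{-y/\e}dy$ on $(0,\infty)$, and their classical three-term recurrence is
$y\,\pi_i=\sum_jJ_{i,j}\pi_j$. Consequently
\[
\int\pi_i\,\pi_j\,e^{\xi}\,d\nu=\bigl(e^{\xi(J)}\bigr)_{i,j}\int\pi_j^2\,d\nu .
\]
Pass to the eigenvalues of $M$, write $\Delta=\det(\pi_i(y_j))$, and expand $\Delta^2$. We obtain
\[
Z_n^{\rm LUE1}=\frac{\int\Delta^2\prod_je^{\xi(y_j)}d\nu(y_j)}{\int\Delta^2\prod_jd\nu(y_j)}
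=\frac{\det_n\bigl(\int\pi_i\pi_je^{\xi}d\nu\bigr)}{\prod_{j<n}\int\pi_j^2\,d\nu}
={\det}_n\,e^{\xi(J)},
\]
and Theorem~\ref{minor} applies.
\end{proof}

\section{Concluding remarks}\label{sec5}

The proof accounts for the initial data \eqref{ini}. Gluing one edge is governed by the
one-variable operator $D$. Its matrix $Q$ spans, together with $\Lambda$ and $H$, a copy of
$\mathfrak{sl}_2$. For this reason the conjugate \eqref{conj} of the shift has only three
diagonals, and one arrives at the one-dimensional Toda lattice.

It also accounts for the correction factor. The minors in \eqref{eqminor} equal $1$ at
$\bp={\bf 0}$, so they record only the ratio $\cL_{n,n-1}/J_{n,n-1}$. By \eqref{corr}, the
role of the Barnes functions is to restore the missing factor $J_{n,n-1}=x(x+a)|_{x=n\e}$.

\end{document}
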